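\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{{\mathcal M}_\xi}
\newcommand{\N}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\nch}{\widetilde{\operatorname{ch}}}

\begin{document}

\title[Chen--Ruan cohomology in arbitrary rank]{Chen--Ruan cohomology of moduli spaces of projective bundles of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the Chen--Ruan product on the moduli space of stable
$\mathrm{PSL}(n,{\mathbb C})$--bundles over a compact Riemann surface of genus
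$g\geq 2$, for every $n$ and every topological type. When the rank and the
degree are coprime, this gives the whole ring, with a closed formula for its
Betti numbers. In that case the fixed point set of a line bundle of order $n$
is Poincar\'e dual to the $(g-1)$--th power of the discriminant class. In all
other degrees its Gysin homomorphism is zero.
\end{abstract}

\maketitle

\section{Introduction}

Chen and Ruan \cite{CR} attach to a complex orbifold a graded ring, which is
built from the cohomology of the orbifold and of its twisted sectors. For the
quotient of a manifold by a finite group, Fantechi and G\"ottsche \cite{FG}
describe this ring through fixed point sets and certain obstruction bundles over
their intersections. Moduli spaces of projective bundles on a curve are such
quotients, and the twisted sectors of their Higgs analogues are central to the
mirror symmetry of Hausel and Thaddeus \cite{HT}. Biswas and Poddar studied the
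Chen--Ruan ring of these moduli spaces in rank two and odd degree \cite{BP1},
and then in prime rank and coprime degree \cite{BP2}. Later work treats
parabolic bundles of prime rank \cite{BDS}, the additive structure and some
products for parabolic bundles of squarefree rank \cite{BCD}, and quantum
cohomology in rank two \cite{DJT}. The purpose of this paper is to remove the
hypothesis that the rank is prime and, as far as the product is concerned, also
the hypothesis that the degree is coprime to it.

Throughout, $X$ is a compact connected Riemann surface of genus $g\geq 2$, and
cohomology has rational coefficients. Take an integer $n\geq 2$ and a line
bundle $\xi$ on $X$ of any degree $d$. Stable vector bundles of rank $n$ and
determinant $\xi$ form a smooth variety $\M$ of dimension $(n^2-1)(g-1)$, which
is projective if $\gcd(n,d)=1$. The group
$$
\Gamma\,:=\,\{L\in\Pic^0(X)\,\mid\, L^{\otimes n}=\cO_X\}
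$$
acts on $\M$ by tensor product. The orbifold $\M/\Gamma$ parametrizes the stable
$\mathrm{PSL}(n,{\mathbb C})$--bundles of topological type $d$ modulo $n$.

Write $\cS(L)\subset\M$ for the fixed point set of $L\in\Gamma$, and $\iota(L)$
for its degree shift. Then
$$
H^*_{CR}(\M/\Gamma)\,=\,\bigoplus_{L\in\Gamma}A^*(L)\, ,\qquad
A^*(L)\,:=\,H^{*-2\iota(L)}(\cS(L))^\Gamma\, .
$$
Given $L_1,L_2\in\Gamma$, put $L_3=L_1\otimes L_2$ and
${\mathbf S}=\cS(L_1)\cap\cS(L_2)$, and let $e_i:{\mathbf S}\to\cS(L_i)$ be the
inclusions. The product of $\alpha_1\in A^*(L_1)$ and $\alpha_2\in A^*(L_2)$ is
\begin{equation}\label{prod}
\alpha_1\star\alpha_2\,=\,e_{3*}\bigl(e_1^*\alpha_1\cdot e_2^*\alpha_2\cdot
c_{\rm top}({\mathcal F})\bigr)\,\in\,A^*(L_3)\, ,
\end{equation}
where the obstruction bundle ${\mathcal F}$ is a complex vector bundle on
${\mathbf S}$ with
\begin{equation}\label{rank}
\operatorname{rank}{\mathcal F}\,=\,\iota(L_1)+\iota(L_2)-\iota(L_3)
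-\operatorname{codim}({\mathbf S},\cS(L_3))
\end{equation}
(see \cite[\S\S~1--2]{FG}).

We prove, for all $n$ and $d$, that the product \eqref{prod} is zero except in
the following cases, in each of which ${\mathcal F}=0$:
\begin{itemize}
\item[a)] $L_1$ or $L_2$ is trivial;
\item[b)] $L_2=L_1^{-1}\neq\cO_X$;
\item[c)] $L_1$ and $L_2$ are distinct and both have order two.
\end{itemize}
The main result, Theorem \ref{main}, gives the product in these cases in terms
of moduli spaces of vector bundles on unramified coverings of $X$. On
tautological classes the product is given by explicit formulas. When
$\gcd(n,d)=1$ every class is tautological, so the whole ring is determined. We
then also find exactly which pairs of sectors have a nonzero product, and we
compute the Poincar\'e polynomial (Theorem \ref{betti}).

For $L$ of order $n$, case b) has a closed form. If $\gcd(n,d)=1$ and
$x_1,\dots,x_n$ are the Chern roots of a universal bundle restricted to
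$\{x\}\times\M$, then the unit classes of the sectors satisfy
\begin{equation}\label{disc0}
1_L\star 1_{L^{-1}}\,=\,[\cS(L)]\,=\,\prod_{i\neq j}(x_i-x_j)^{g-1}\, ,
\end{equation}
and this determines all products of the two sectors (Theorem \ref{disc}). In
rank two it corrects a formula of \cite{BP1} (Remark \ref{corr}). If
$\gcd(n,d)>1$, then $A^*(L)\star A^*(L^{-1})=0$ (Theorem \ref{vanish}). For
prime $n$ and $n\mid d$, the topological type left out of \cite{BP1} and
\cite{BP2}, it follows that the twisted sectors form an ideal of square zero.

When $\gcd(n,d)>1$ the sectors are not compact, and we do not compute their
ordinary cohomology, except for the twisted sectors in prime rank.

\section{Fixed point sets and cyclic coverings}

For a compact connected Riemann surface $C$, let $\N_C(s,e)$ be the moduli space
of stable bundles on $C$ of rank $s$ and degree $e$. It is convenient to let the
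determinant vary, so we put $\N=\N_X(n,d)$. The fixed point sets of a subgroup
$H\subset\Gamma$ in $\M$ and $\N$ are denoted by $\cS(H)$ and $\tS(H)$. They are
smooth.

\begin{lemma}\label{direct}
Let $\gamma:Y\to X$ be a connected unramified finite Galois covering, and $F$ a
vector bundle on $Y$. If $F$ is semistable, then so is $\gamma_*F$. The bundle
$\gamma_*F$ is stable if and only if $F$ is stable and $\sigma^*F\not\cong F$
for all $\sigma\neq 1$ in ${\rm Gal}(\gamma)$.
\end{lemma}

\begin{proof}
Direct image by $\gamma$ preserves degrees, and
$\gamma^*\gamma_*F=\bigoplus_\sigma\sigma^*F$. This gives the first assertion.
If $\gamma_*F$ is stable, then $F$ is stable, as one sees by taking direct
images of subbundles. Moreover
${\rm End}(\gamma_*F)=\bigoplus_\sigma{\rm Hom}(\sigma^*F,F)$ is then one
dimensional. Conversely, suppose the $\sigma^*F$ are stable and pairwise
nonisomorphic. A subbundle of $\bigoplus_\sigma\sigma^*F$ of the same slope is
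a sum of some of the summands. If it is nonzero and pulled back from $X$, it is
Galois invariant, so it is the whole bundle.
\end{proof}

Let $L\in\Gamma$ have order $m$, and put $r=n/m$. A trivialization of
$L^{\otimes m}$ makes $\bigoplus_{j=0}^{m-1}L^{-j}$ a sheaf of algebras. Its
spectrum is a connected unramified covering
$$
\gamma_L\,:\,Y_L\,\longrightarrow\,X
$$
of genus $m(g-1)+1$, whose Galois group $G_L$ is cyclic of order $m$. The
covering depends only on the subgroup generated by $L$, and we identify
$Y_{L^{-1}}$ with $Y_L$. Let
$$
\N_L\,\subset\,\N_{Y_L}(r,d)
$$
be the open subset on which $G_L$ acts freely. By Lemma \ref{direct} there is a
morphism
$$
p_L\,:\,\N_L\,\longrightarrow\,\N\, ,\qquad F\,\longmapsto\,\gamma_{L*}F\, ,
$$
and $\N_L=\N_{Y_L}(r,d)$ if $\gcd(n,d)=1$. The following description goes back
to Narasimhan and Ramanan \cite{NR}; see also \cite[Lemma 2.1]{BP2}.

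\begin{proposition}\label{fixed}
The map $p_L$ is an unramified Galois covering of $\tS(L)$ with group $G_L$.
\end{proposition}

\begin{proof}
Since $\gamma_L^*L$ is trivial, the image of $p_L$ lies in $\tS(L)$. Take
$E\in\tS(L)$. As $E$ is simple, there are exactly $m$ isomorphisms
$L^{-1}\otimes E\to E$ whose $m$--th iterate is the identity. These are the
$\gamma_{L*}\cO_{Y_L}$--module structures on $E$, and $G_L$ permutes them
transitively. Hence $\N_L/G_L\to\tS(L)$ is bijective. Its source is irreducible
and its target is smooth, so it is an isomorphism.
\end{proof}

\section{Tangential action and obstruction bundles}

In this section we write $N=n^2(g-1)$. For cyclic $H$ and coprime degree, the
next lemma is proved in \cite[\S~3]{BP2}.

\begin{lemma}\label{tangent}
Let $H\subset\Gamma$ be a subgroup and $E\in\cS(H)$. Every nontrivial character
of $H$ occurs in $T_E\M$ with multiplicity $N/|H|$. The trivial character occurs
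with multiplicity $N/|H|-(g-1)$.
\end{lemma}

\begin{proof}
For $L\in H$ choose an isomorphism $f_L:E\to E\otimes L$. It is unique up to a
scalar, so conjugation by the $f_L$ defines an action of $H$ on
${\mathcal E}nd(E)=\cO_X\oplus{\rm ad}(E)$. This induces the action on
$T_E\M=H^1(X,{\rm ad}(E))$.

The trace of $L$ on a fiber of ${\mathcal E}nd(E)$ is
$\operatorname{tr}(f_L)\operatorname{tr}(f_L^{-1})$. For nontrivial $L$ it
vanishes, because $\operatorname{tr}(f_L)\in H^0(X,L)=0$. Thus each fiber is a
multiple of the regular representation. The isotypic summands of ${\rm ad}(E)$
therefore have rank $n^2/|H|$, except for the invariant one, which has rank
$n^2/|H|-1$. They have degree zero, since ${\rm ad}(E)$ is semistable of degree
zero, and they have no nonzero sections. The lemma now follows from
Riemann--Roch.
\end{proof}

Recall that $\iota(L)=\sum_j a_j$, where $\exp(2\pi\sqrt{-1}a_j)$, with
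$0\leq a_j<1$, are the eigenvalues of $L$ on the tangent space at a fixed point.

\begin{corollary}\label{age}
Every component of $\cS(H)$ has dimension $N/|H|-(g-1)$. If $L$ has order $m$,
then $2\iota(L)=N(1-1/m)$.
\end{corollary}

\begin{proposition}\label{rule}
Suppose that ${\mathbf S}$ is nonempty. In the cases {\rm a), b), c)} of the
introduction, ${\mathcal F}=0$. In all other cases
$\operatorname{rank}{\mathcal F}>\dim{\mathbf S}$, and so
$c_{\rm top}({\mathcal F})=0$.
\end{proposition}

\begin{proof}
Let $H$ be generated by $L_1$ and $L_2$, and let $m_i$ be the order of $L_i$.
From \eqref{rank} and Corollary \ref{age},
$$
\operatorname{rank}{\mathcal F}\,=\,\frac{N}{|H|}\,h\, ,\qquad
h\,:=\,1+\frac{|H|}{2}\Bigl(1-\frac1{m_1}-\frac1{m_2}-\frac1{m_3}\Bigr)\, .
$$
By Riemann--Hurwitz, $h$ is the genus of the connected $H$--covering of
${\mathbb P}^1$ with monodromies $L_1$, $L_2$, $L_3^{-1}$ at three points. So $h$
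is a nonnegative integer. If $h\geq 1$, then
$\operatorname{rank}{\mathcal F}\geq N/|H|>\dim{\mathbf S}$.

We have $h=0$ if and only if $\sum_i 1/m_i>1$. This holds if some $m_i$ equals
$1$, which gives a) and b). Otherwise, up to order, $(m_1,m_2,m_3)$ must be
$(2,2,k)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Since $H$ is abelian, each $m_i$
divides the least common multiple of the other two. This leaves only $(2,2,2)$,
which is c).
\end{proof}

\section{Intersection of fixed point sets of involutions}\label{klein}

By Proposition \ref{rule}, the only intersections that remain to be described
are those of case c). So let $n$ be even, and let
$H=\{\cO_X,L_1,L_2,L_3\}\subset\Gamma$ be a Klein four--group. The case $n=2$ is
treated in \cite{AM} and \cite[\S~4]{BP1}. For fixed points of general finite
subgroups, see \cite{BG}.

Write $\gamma_i:Y_i\to X$ for the double covering given by $L_i$. Put
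$Z=Y_1\times_XY_2$, and let $\rho:Z\to X$ and $\rho_i:Z\to Y_i$, $1\leq i\leq 3$,
be the natural coverings. Let $\omega_i\in H^1(X,{\mathbb Z}/2)$ be the class of
$L_i$, and put
$$
\mu(L_1,L_2)\,:=\,\omega_1\omega_2\,\in\,H^2(X,{\mathbb Z}/2)\,=\,{\mathbb Z}/2\, .
$$

The pair $(\omega_1,\omega_2)$ maps $\pi_1(X)$ onto the group of diagonal
matrices in ${\rm SO}(3)={\rm PU}(2)$. The resulting flat projective bundle is
${\mathbb P}(E_0)$ for some rank two bundle $E_0$, which we fix. We have
$$
{\mathcal E}nd(E_0)\,=\,\cO_X\oplus L_1\oplus L_2\oplus L_3\, ,
$$
a bundle of quaternion algebras in which $L_1$ and $L_2$ anticommute. Since
$\omega_i^2=0$,
$$
\deg E_0\,\equiv\,\omega_1\omega_2+\omega_1\omega_3+\omega_2\omega_3
\,=\,\mu(L_1,L_2)\pmod 2\, .
$$
The action of the subalgebra $\cO_X\oplus L_i$ gives a line bundle $\eta_i$ on
$Y_i$ with $\gamma_{i*}\eta_i=E_0$.

Put $e=d/2-n\deg(E_0)/4$, and define
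\begin{align*}
B^+&:=\{W\in\N_Z(n/4,d)\,\mid\,\rho_*W\text{ is stable}\}\, ,\\
B^-&:=\{V\in\N_X(n/2,e)\,\mid\,V\otimes E_0\text{ is stable}\}\, .
\end{align*}
Here $B^+$ is empty unless $4\mid n$, and $B^-$ is empty unless $e$ is an
integer. On $B=B^+\sqcup B^-$ define $q_i:B\to\N_{L_i}$ by
$$
q_i(W)\,=\,\rho_{i*}W\, ,\qquad q_i(V)\,=\,\eta_i\otimes\gamma_i^*V\, .
$$
The composite $q=p_{L_i}\circ q_i$ is independent of $i$. It sends $W$ to
$\rho_*W$ and $V$ to $V\otimes E_0$.

\begin{proposition}\label{four}
The map $q$ is an unramified covering of $\tS(H)$ of degree four. If
$\gcd(n,d)=1$, then
$$
B\,=\,\begin{cases}
\N_Z(n/4,d)&\text{if }4\mid n,\\
\N_X(n/2,e)&\text{if }4\nmid n\text{ and }\mu(L_1,L_2)=1,\\
\emptyset&\text{if }4\nmid n\text{ and }\mu(L_1,L_2)=0.
\end{cases}
$$
\end{proposition}

\begin{proof}
The image of $q$ lies in every $\tS(L_i)$. Take $E\in\tS(H)$. For $i=1,2$ there
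is an isomorphism $f_i:L_i\otimes E\to E$ whose square is the identity, and it
is unique up to sign. The commutator of $f_1$ and $f_2$ is a scalar of square
one. If it is $1$, then $f_1$ and $f_2$ make $E$ a module over $\rho_*\cO_Z$, so
$E=\rho_*W$. If it is $-1$, they make $E$ a module over ${\mathcal E}nd(E_0)$,
so $E=V\otimes E_0$. Stability of $E$ implies that of $W$ or $V$.

In either case $(\pm f_1,\pm f_2)$ are all the module structures on $E$. They
are pairwise nonisomorphic because $E$ is simple. So each fiber of $q$ has four
points. The group ${\rm Gal}(\rho)$ acts on $B^+$, and $H$ acts on $B^-$ by
tensor product. These actions preserve the fibers of $q$, and they are free
because $\rho_*W$ and $V\otimes E_0$ are simple. The quotient of $B$ thus maps
bijectively onto $\tS(H)$. Both are complex manifolds of pure dimension
$n^2(g-1)/4+1$, so this map is an isomorphism.

Let $\gcd(n,d)=1$. Then $d$ is odd, so $e$ is an integer exactly when $n/2$ and
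$\deg E_0$ are both odd. For stable $W$ and $V$, the bundles $\rho_*W$ and
$V\otimes E_0=\gamma_{1*}(\eta_1\otimes\gamma_1^*V)$ are semistable by Lemma
\ref{direct}, and hence stable.
\end{proof}

\section{Cohomology groups}

\subsection{Cohomology of $\cS(L)/\Gamma$}

Each $\N_L$ maps to $\Pic^d(X)$ by $\det\circ\, p_L$. Let $R(L)$ be the quotient
of $H^*(\N_L)$ by the ideal generated by the pullback of $H^1(\Pic^d(X))$.

\begin{lemma}\label{sector}
For every subgroup $H\subset\Gamma$ there is an isomorphism of rings
$$
H^*(\tS(H))\,=\,H^*(\cS(H))^\Gamma\otimes H^*(\Pic^d(X))\, ,
$$
in which the second factor is embedded by $\det^*$. The restriction and Gysin
maps for inclusions among the $\tS(H)$ are those for the $\cS(H)$, tensored with
the identity. In particular, up to the degree shift,
\begin{equation}\label{AR}
A^*(L)\,=\,R(L)^{G_L}\, .
\end{equation}
\end{lemma}

\begin{proof}
Tensor product defines a Galois covering $\cS(H)\times\Pic^0(X)\to\tS(H)$ with
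group $\Gamma$, compatible with the inclusions. The group acts on $\Pic^0(X)$ by
translations, hence trivially on its cohomology. The determinant pulls back to
$(E,K)\mapsto\xi\otimes K^{\otimes n}$, and $K\mapsto\xi\otimes K^{\otimes n}$
induces an isomorphism in rational cohomology. This proves the first two
assertions. Proposition \ref{fixed} now gives \eqref{AR}.
\end{proof}

The maps $p_L$ and $q_i$ are proper morphisms over $\Pic^d(X)$. So their
pullback and Gysin homomorphisms pass to the quotients by the ideals generated
by $H^1(\Pic^d(X))$. We use the same notation for the induced maps.

\subsection{Tautological classes}

Let ${\mathcal V}$ be a family of bundles of rank $s$ on a curve $C$,
parametrized by $T$, and let $x\in C$. Put
$$
\nch({\mathcal V})\,:=\,\operatorname{ch}({\mathcal V})
\exp(-c_1({\mathcal V}_x)/s)\,\in\,H^*(C\times T)\, .
$$
This class depends only on the projective bundle ${\mathbb P}({\mathcal V})$ and
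the determinant map $T\to\Pic(C)$. Hence there is a universal such class
$\nch({\mathcal U})$ on $C\times\N_C(s,e)$, whether or not a universal bundle
${\mathcal U}$ exists. Define
$$
\tau_k(v)\,:=\,\int_C v\cdot\nch_k({\mathcal U})\, ,\qquad v\in H^*(C)\, ,\quad
k\geq 0\, .
$$
Polynomials in these classes, and their images in $R(L)$, are called
\emph{tautological}. The group $G_L$ acts on them through its action on
$H^*(Y_L)$. If $\gcd(s,e)=1$, then every class on $\N_C(s,e)$ is tautological
\cite[\S~9]{AB}; this also follows from Lemma \ref{kernel} below, applied to the
identity map.

The class $\nch$ commutes with direct image and pullback along unramified
coverings of curves, by Grothendieck--Riemann--Roch. Therefore, for $k\geq 1$,
\begin{equation}\label{res}
\begin{aligned}
p_L^*\tau_k(v)&=\tau_k(\gamma_L^*v)\, ,\\
q_i^*\tau_k(v)&=\tau_k(\rho_i^*v)&&\text{on }B^+,\\
q_i^*\tau_k(v)&=\tau_k(\gamma_{i*}v)+
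\tau_{k-1}\bigl(\gamma_{i*}(v\cdot c_1(\eta_i))\bigr)&&\text{on }B^-.
\end{aligned}
\end{equation}

\subsection{Betti numbers}

For $k\mid m\mid n$ and $a\geq 1$, put
\begin{gather*}
D(z)=(1+z)^2\bigl(1-(-z)^k\bigr)^{(2g-2)m/k}\, ,\\
\Phi_a(t)=\frac{\prod_{j=1}^aD(t^{2j-1})}
{(1-t^{2a})\prod_{j=1}^{a-1}(1-t^{2j})^2}\, .
\end{gather*}
With $r=n/m$ and $\langle y\rangle=1+\lfloor y\rfloor-y$, define
\begin{multline*}
\Psi_{m,k}(t)=\sum_{r_1+\dots+r_s=r}(-1)^{s-1}\,
t^{2m(g-1)\sum_{i<j}r_ir_j}\\
\times\prod_{i=1}^{s-1}
\frac{t^{2(r_i+r_{i+1})\langle(r_1+\dots+r_i)d/r\rangle}}
{1-t^{2(r_i+r_{i+1})}}\ \prod_{i=1}^s\Phi_{r_i}(t)\, ,
\end{multline*}
where the sum is over all ordered partitions of $r$ into positive integers. Let
$\varphi$ be Euler's function, and let
$J(m)=m^{2g}\prod_{p\mid m}(1-p^{-2g})$, the product being over primes, be the
number of elements of order $m$ in $\Gamma$.

\begin{theorem}\label{betti}
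If $\gcd(n,d)=1$, the Poincar\'e polynomial of $H^*_{CR}(\M/\Gamma)$ is
$$
\frac{1-t^2}{(1+t)^{2g}}\sum_{m\mid n}\frac{J(m)}{m}\,t^{n^2(g-1)(1-1/m)}
\sum_{k\mid m}\varphi(k)\,\Psi_{m,k}(t)\, .
$$
\end{theorem}

\begin{proof}
Let $L$ have order $m$, and let $\sigma\in G_L$ have order $k$. By the Lefschetz
fixed point formula, the $G_L$--module $H^1(Y_L)$ is
${\mathbb Q}^2\oplus{\mathbb Q}[G_L]^{2g-2}$. Hence
$\det(1+z\sigma\mid H^1(Y_L))=D(z)$.

We use two results of \cite{AB} on the stack of all bundles of rank $a$ and
degree $e$ on $Y_L$. First, its cohomology is freely generated by the K\"unneth
components of positive degree of the universal Chern classes. So the graded
trace of $\sigma$ on it is $\Phi_a(t)$. Second, the Gysin sequences of the
Harder--Narasimhan stratification break into short exact sequences, and each
stratum has the cohomology of the corresponding product of stacks of semistable
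bundles. The automorphism $\sigma$ preserves each stratum and its Thom class,
and it commutes with passing to the associated graded bundle. So, if
$\Phi^{ss}_{a,e}$ denotes the graded trace of $\sigma$ for the semistable stack,
$$
\Phi_a=\sum t^{2\sum_{i<j}(d_ir_j-d_jr_i+m(g-1)r_ir_j)}
\prod_i\Phi^{ss}_{r_i,d_i}\, ,
$$
summed over all $(r_i,d_i)_{i=1}^s$ with sum $(a,e)$ and
$d_1/r_1>\dots>d_s/r_s$. Zagier's inversion of this recursion
\cite[Theorem 2]{Za} is a formal identity, valid for arbitrary series $\Phi_a$.
It says that $\Phi^{ss}_{r,d}$ is the sum defining $\Psi_{m,k}$.

As $\gcd(r,d)=1$, the cohomology of the semistable stack is a polynomial ring
over $H^*(\N_L)$ on the invariant class $c_1({\mathcal U}_x)$. So the graded
trace of $\sigma$ on $H^*(\N_L)$ is $(1-t^2)\Psi_{m,k}$. Averaging over $G_L$
and dividing by $(1+t)^{2g}$ gives the Poincar\'e polynomial of $\cS(L)/\Gamma$,
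by Lemma \ref{sector}. It remains to shift by Corollary \ref{age} and to sum
over $L$.
\end{proof}

\section{Gysin homomorphisms}

\subsection{A formula for tautological classes}

We use the method by which Ellingsrud--Str\o mme \cite{ES} and Beauville
\cite{Be} compute the class of the diagonal. Let ${\mathcal V}$ be a family of
semistable bundles of rank $s$ and degree $e$ on a curve $C$ of genus at least
two, parametrized by a smooth projective variety $T$. Write
$$
-\int_C\nch({\mathcal U})^\vee\cdot\nch({\mathcal V})\cdot
\operatorname{td}(C)\,=\,\sum_{k\geq0}\chi_k\, ,\qquad
\chi_k\in H^{2k}(T\times\N_C(s,e))\, ,
$$
where $\vee$ multiplies $\nch_k$ by $(-1)^k$. With $\nu=\dim\N_C(s,e)$, let
\begin{equation}\label{K}
K({\mathcal V})\,:=\,\Bigl[\exp\sum_{k\geq1}(-1)^{k-1}(k-1)!\,\chi_k
\Bigr]_{2\nu}
\end{equation}
be the component of degree $2\nu$. It is a polynomial in the $\tau_k(v)$ and the
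K\"unneth components of $\nch({\mathcal V})$.

\begin{lemma}\label{kernel}
Let $T^\circ\subset T$ be the set of stable members of the family. The
classifying map $\phi:T^\circ\to\N_C(s,e)$ is proper, and for $\beta\in H^*(T)$,
$$
\phi_*(\beta|_{T^\circ})\,=\,\int_T\beta\cdot K({\mathcal V})\, .
$$
\end{lemma}

\begin{proof}
It suffices to show that the graph of $\phi$ is closed in $T\times\N_C(s,e)$
and has class $K({\mathcal V})$. This can be checked after pulling back to the
projective bundle over $\N_C(s,e)$ with fiber ${\mathbb P}(U_x)$ over $U$,
because this pullback is injective in cohomology. A universal bundle exists
there, so we may argue as if ${\mathcal U}$ existed.

Represent the derived direct image along $C$ of
${\mathcal H}om({\mathcal U},{\mathcal V})$ by a map $K^0\to K^1$ of vector
bundles. By Riemann--Roch, $K^1-K^0$ has rank $\nu-1$. The kernel at $(t,U)$ is
${\rm Hom}(U,{\mathcal V}_t)$. As $U$ is stable and ${\mathcal V}_t$ is
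semistable, it is one dimensional if ${\mathcal V}_t\cong U$, and zero
otherwise. So the degeneracy locus is the graph of $\phi$, which has the
expected codimension $\nu$. It is reduced, since the derivative of the map in
the direction of $U$, taken with values in
${\rm Hom}(\ker,\operatorname{coker})={\rm Ext}^1(U,U)$, is the
Kodaira--Spencer isomorphism up to sign. By the Porteous formula its class is
$c_\nu(K^1-K^0)$.

For a virtual bundle of rank $\nu-1$, the class $c_\nu$ does not change when the
Chern character is multiplied by the exponential of a class of degree two. So we
may use $\nch$ in place of $\operatorname{ch}$, and Grothendieck--Riemann--Roch
gives \eqref{K}.
\end{proof}

Now let $\psi$ be one of the maps $p_L$, $q_3|_{B^+}$, $q_3|_{B^-}$. Its source
is open in some $\N_{C'}(s',e')$. If $\gcd(s',e')=1$, put $T=\N_{C'}(s',e')$ and
$z=1$. Otherwise, let $T$ be the moduli space of pairs $(F,\ell)$, where $F$ is
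semistable of rank $s'$ and degree $e'$, and $\ell\subset F_x$ is a line lying
in no proper subbundle of the same slope. This is a fine moduli space of
parabolic bundles with small generic weights, so it is smooth and projective
\cite{MS}, \cite{BY}. Over $\N_{C'}(s',e')$ it is a projective bundle, and we
put $z=c_1(\ell^*)^{s'-1}$, a class with fiber integral one.

In both cases, applying the operation that defines $\psi$ to a universal bundle
on $C'\times T$ gives a family ${\mathcal V}_\psi$ of semistable bundles.

\begin{corollary}\label{gysin}
If $\beta$ is a polynomial in the classes $\tau_k(v)$, $v\in H^*(C')$, then
\begin{equation}\label{push}
\psi_*\beta\,=\,\int_T\beta\cdot z\cdot K({\mathcal V}_\psi)\, .
\end{equation}
In particular, $\psi_*\beta$ is tautological.
\end{corollary}

\begin{proof}
Apply Lemma \ref{kernel} to $\beta z$ and restrict to the target of $\psi$.
\end{proof}

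The K\"unneth components of $\nch({\mathcal V}_\psi)$ are given by \eqref{res}.
If $\gcd(n,d)=1$, then always $\gcd(s',e')=1$. The coefficients in \eqref{push}
are then intersection numbers on moduli spaces of coprime rank and degree, which
are known in closed form by the work of Jeffrey and Kirwan \cite{JK}.

\subsection{Line bundles of order $n$}

For the rest of this section, $L$ has order $n$. Let $f:\cS(L)\to\M$ be the
inclusion, and put
$$
\delta\,=\,\dim\cS(L)\,=\,(n-1)(g-1)\, ,\qquad l\,=\,n/\gcd(n,d)\, .
$$
By the theorem of Narasimhan and Seshadri \cite{NS}, $\M$ is the space of
conjugacy classes of irreducible tuples in
$$
{\mathcal R}\,=\,\Bigl\{(P_1,Q_1,\dots,P_g,Q_g)\in{\rm SU}(n)^{2g}\ \Big|\
\prod_j[P_j,Q_j]=\zeta\Bigr\}\, ,
$$
where $\zeta$ is a root of unity of order $l$. The group $\Gamma$ acts by
multiplying the entries by $n$--th roots of unity. The mapping class group is
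transitive on the elements of order $n$ in $H^1(X,{\mathbb Z}/n)$. So we may
choose the generators of $\pi_1(X)$ in such a way that $L$ multiplies $Q_1$ by a
primitive $n$--th root of unity $\omega$ and fixes the other entries.

Let $u_i$, $i\in{\mathbb Z}/n$, be the standard basis of ${\mathbb C}^n$. Define
$w$ by $wu_i=u_{i+1}$, and fix a scalar $b$ with $\det(bw)=1$. Let
${\mathcal T}\subset{\mathcal R}$ be the compact set of tuples in which $Q_1=bw$
and all other entries are diagonal. Let ${\mathcal T}^\circ\subset{\mathcal T}$
consist of the irreducible ones. On ${\mathcal T}$ the defining equation reads
$[P_1,w]=\zeta$, so consecutive diagonal entries of $P_1$ have ratio $\zeta$.

\begin{lemma}\label{torus}
A tuple in ${\mathcal T}$ is reducible if and only if it commutes with a power
of $w^l$ other than the identity. The natural map ${\mathcal T}^\circ\to\M$ is
an $n$--sheeted covering of $\cS(L)$. If $l=n$, then $\cS(L)$ is connected.
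\end{lemma}

\begin{proof}
Let $\Omega u_i=\omega^iu_i$. On a tuple in ${\mathcal T}$, conjugation by
$\Omega$ multiplies $Q_1$ by $\omega$ and fixes the other entries. So
${\mathcal T}^\circ$ maps to $\cS(L)$. Also, the commutant of the tuple is
spanned by eigenvectors of ${\rm Ad}(\Omega)$. Such an eigenvector is a diagonal
matrix times some $w^j$, and it commutes with $w$ only if the diagonal factor is
scalar. Finally, $w^j$ commutes with $P_1$ only if $l\mid j$. This proves the
first assertion.

Take a tuple representing a point of $\cS(L)$. There is a unitary matrix, unique
up to a scalar, which conjugates $Q_1$ to $\omega Q_1$ and commutes with the
other entries. Its spectrum is invariant under multiplication by $\omega$, so we
may assume that it is $\Omega$. Then $Q_1$ is a diagonal matrix times $w$, and
the other entries are diagonal. A further diagonal conjugation gives $Q_1=bw$.

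A matrix conjugating one tuple of ${\mathcal T}^\circ$ to another commutes with
$w$, and by the above uniqueness it commutes with $\Omega$ up to a scalar. So it
is a scalar times a power of $w$. Conversely, the group $\langle w\rangle$ acts
freely on ${\mathcal T}^\circ$ by conjugation. Thus
${\mathcal T}^\circ/\langle w\rangle\to\cS(L)$ is a continuous bijection. It is
proper because ${\mathcal T}$ is compact, so it is a homeomorphism.

The space ${\mathcal T}$ is a union of $n$ tori, one for each choice of $P_1$.
If $l=n$, then ${\mathcal T}^\circ={\mathcal T}$, and $\langle w\rangle$
permutes these tori transitively.
\end{proof}

Since $L$ has order $n$, the space $\N_L$ is open in $\Pic^d(Y_L)$. Let $\theta$
be the theta class, and let $[y]\in H^2(Y_L)$ be the class of a point. For a
Poincar\'e bundle we have $\nch=1+d[y]+c-\theta[y]$, with
$c\in H^1(Y_L)\otimes H^1(\Pic^d(Y_L))$. Put
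$$
\kappa\,:=\,-\tau_2(1)\,\in\,H^2(\M/\Gamma)\, .
$$
The classes $\tau_1(v)$ with $v\in H^1(X)$ come from $\Pic^d(X)$. So \eqref{res}
shows that
\begin{equation}\label{resn}
f^*\kappa\,=\,\theta\, ,
\end{equation}
and that $f^*$ kills all other generators $\tau_k(v)$ of positive degree.

Assume now that $\gcd(n,d)=1$. Then $R(L)$ is the exterior algebra on
$$
W_L\,:=\,H^1(Y_L)/\gamma_L^*H^1(X)\, ,
$$
that is, the cohomology of the Prym variety, and $\theta^\delta$ spans its top
degree. For $\alpha\in\bigwedge^{2k}W_L$ define
$\lambda(\alpha)\in{\mathbb Q}$ by
$\alpha\,\theta^{\delta-k}=\lambda(\alpha)\,\theta^\delta$. Let
$$
\Delta\,:=\,c_{n^2-n}({\mathcal E}nd\,{\mathcal U}_x)\,=\,
\prod_{i\neq j}(x_i-x_j)\,\in\,H^*(\M)\, .
$$

Earl and Kirwan \cite{EK} showed that the degree of $\Delta^{g-1}$ is the top
degree of the Pontryagin ring. In rank two, the next theorem can also be deduced
from the intersection numbers of Thaddeus \cite{Th}. The idea of using entries
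of holonomy matrices as sections of bundles on the flag bundle is due to
Weitsman \cite{We}; see also \cite{GW}.

\begin{theorem}\label{disc}
Let $\gcd(n,d)=1$, and let $L$ have order $n$. Then $[\cS(L)]=\Delta^{g-1}$.
For $\alpha\in H^j(\cS(L))^\Gamma$,
$$
f_*\alpha\,=\,\begin{cases}
\lambda(\alpha)\,\kappa^{j/2}\Delta^{g-1}&\text{if $j$ is even,}\\
0&\text{if $j$ is odd.}
\end{cases}
$$
\end{theorem}

\begin{proof}
Put $n_+=n(n-1)/2$. Write $\mathfrak{su}(n)={\mathfrak t}\oplus{\mathfrak m}$ for
the decomposition into diagonal and off--diagonal matrices, and let
${\mathfrak b}\subset\mathfrak{gl}(n,{\mathbb C})$ be the upper triangular
matrices. The quotient ${\rm Fl}$ of ${\mathcal R}$ by the diagonal torus of
${\rm PU}(n)$ is the flag bundle of ${\mathcal U}_x$ over $\M$. Its vertical
tangent bundle ${\mathcal W}$ is associated to the representation
$\mathfrak{gl}(n,{\mathbb C})/{\mathfrak b}$. The Euler class $\varepsilon$ of
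${\mathcal W}$ has fiber integral $n!$, and $\varepsilon^2=(-1)^{n_+}\Delta$.
Consider the section
$$
s\,=\,(P_1,P_2,Q_2,\dots,P_g,Q_g)\bmod{\mathfrak b}
$$
of ${\mathcal W}^{\oplus(2g-1)}$, and let ${\mathcal Z}$ be its zero set.

A triangular unitary matrix is diagonal. So at a zero of $s$ all entries but
$Q_1$ are diagonal, and $[P_1,Q_1]=\zeta$. Since $\zeta$ is primitive, $P_1$ has
$n$ distinct eigenvalues, the pair $(P_1,Q_1)$ is irreducible, and conjugation
by a suitable power of $P_1$ multiplies $Q_1$ by $\omega$. Together with Lemma
\ref{torus}, this shows that a point of ${\mathcal Z}$ is a point of $\cS(L)$
with an ordering of the eigenlines of $P_1$. Hence ${\mathcal Z}\to\cS(L)$ is a
covering of degree $n!$.

Next we show that $s$ is transverse to the zero section. A tangent vector to
${\mathcal R}$ killed by $ds$ keeps all entries but $Q_1$ diagonal to first
order. So it preserves the equation $[P_1,Q_1]=\zeta$ to first order. The
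commutator map ${\rm SU}(n)^2\to{\rm SU}(n)$ is a submersion at an irreducible
pair. The kernel of its differential thus has dimension $n^2-1$, and consists of
the infinitesimal conjugations. Of these, only those by ${\mathfrak t}$ keep
$P_1$ diagonal. It follows that on ${\rm Fl}$ the kernel of $ds$ has real
dimension at most $(n-1)(2g-2)$. This number equals
$\dim_{\mathbb R}{\rm Fl}-2n_+(2g-1)$, so $ds$ is surjective.

We now compare the orientation of ${\mathcal Z}$ defined by $s$ with the one
pulled back from $\cS(L)$. As $\cS(L)$ is connected, every component of
${\mathcal Z}$ contains a point with $P_j=Q_j=1$ for all $j\geq2$. At such a
point, varying these $2g-2$ entries gives identifications
$$
T\M\,=\,\mathfrak{su}(n)^{2g-2}\, ,\qquad T\cS(L)\,=\,{\mathfrak t}^{2g-2}\, .
$$
Indeed, these variations satisfy the linearized equation, no nonzero one is an
infinitesimal conjugation because $(P_1,Q_1)$ is irreducible, and the dimensions
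agree. Up to a nonzero real constant, the K\"ahler form of $\M$ is the cup
product on the first cohomology of the adjoint local system (\cite[\S~9]{AB},
\cite{Go}). Our variations are supported on a subsurface of genus $g-1$ on which
this local system is trivial. So the form is a multiple of
$$
\sum_{j=2}^g\bigl(\operatorname{tr}(\dot P_j\dot Q_j')-
\operatorname{tr}(\dot Q_j\dot P_j')\bigr)\, .
$$
The normal space to $\cS(L)$ is therefore
$({\mathfrak m}\oplus{\mathfrak m})^{g-1}$. Its complex orientation is obtained
by interleaving, for each $j$, two copies of an orthonormal basis of
${\mathfrak m}$. The sign of the constant plays no role, as the complex
dimension $2n_+(g-1)$ is even. Since $\dim_{\mathbb R}{\mathfrak m}=2n_+$, this
orientation is $(-1)^{n_+(g-1)}$ times the product orientation.

On the vertical tangent space, $ds$ is a complex linear isomorphism onto the
first copy of ${\mathcal W}$, given by the bracket with $P_1$. On
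${\mathfrak m}^{2g-2}$ it is the isomorphism
${\mathfrak m}\to\mathfrak{gl}(n,{\mathbb C})/{\mathfrak b}$ in each of the
other $2g-2$ copies. Hence, with ${\mathcal Z}$ oriented from $\cS(L)$,
$$
\varepsilon^{2g-1}\,=\,(-1)^{n_+(g-1)}[{\mathcal Z}]\, .
$$
The left side equals $(-1)^{n_+(g-1)}\Delta^{g-1}\varepsilon$. Integration over
the fibers of ${\rm Fl}\to\M$ gives $n!\,\Delta^{g-1}=n!\,[\cS(L)]$.

Finally, by \eqref{resn} and the sentence containing it, the image of
$H^*(\M)^\Gamma$ under $f^*$ is ${\mathbb Q}[\theta]$. If $j$ is odd, then
$\alpha$ is orthogonal to this image. If $j$ is even, then
$\alpha-\lambda(\alpha)\theta^{j/2}$ is orthogonal to it. By Poincar\'e duality,
$f_*$ kills every invariant class orthogonal to the image. Since
$f_*\theta^k=\kappa^k[\cS(L)]$, the theorem follows.
\end{proof}

\begin{theorem}\label{vanish}
If $\gcd(n,d)>1$ and $L$ has order $n$, then the homomorphism
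$f_*:H^*(\cS(L))\to H^*(\M)$ is zero.
\end{theorem}

\begin{proof}
Let $\overline{\mathcal M}={\mathcal R}/{\rm PU}(n)$, and let
$\partial=\overline{\mathcal M}\setminus\M$ be the reducible locus. We will
deform the map of compact pairs
\begin{equation}\label{pairs}
({\mathcal T},\,{\mathcal T}\setminus{\mathcal T}^\circ)\,\longrightarrow\,
(\overline{\mathcal M},\,\partial)
\end{equation}
into $\partial$.

Let $V_0$ be the span of the $u_i$ with $l\mid i$. It is preserved by $w^l$, and
it is an eigenspace of $P_1$ for every tuple in ${\mathcal T}$. Choose a
logarithm of each eigenvalue of $w^{-l}$ on $V_0$. For $t\in[0,1]$, let
$U_t\in{\rm U}(n)$ be $(w^{-l})^t$ on $V_0$ and the identity on $V_0^\perp$.
Then $U_t$ commutes with $P_1$ and with $w^l$. Choose scalars $b_t$, continuous
in $t$, with $b_0=b$ and $\det(b_twU_t)=1$. Deform each tuple in ${\mathcal T}$
by replacing $Q_1$ with $b_twU_t$.

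The deformed tuple lies in ${\mathcal R}$, because $[P_1,wU_t]=[P_1,w]$. If the
original tuple is reducible, then by Lemma \ref{torus} it commutes with a
nonscalar power of $w^l$, and so does the deformed tuple. Hence we have a
homotopy of maps of pairs. The matrix $wU_1$ permutes $u_1,\dots,u_l$
cyclically, and $l<n$. So at $t=1$ every tuple is reducible.

Thus \eqref{pairs} induces zero in cohomology. In other words, the composite
$$
H^*_c(\M)\,\longrightarrow\,H^*_c(\cS(L))\,\longrightarrow\,
H^*_c({\mathcal T}^\circ)
$$
is zero. The second map is injective, being the pullback by a finite covering.
So the first map is zero, and $f_*$ is its transpose under Poincar\'e duality.
\end{proof}

\section{The Chen--Ruan ring}

We identify $A^*(L)$ with $R(L)^{G_L}$ by \eqref{AR}. For $L$ of order $m$,
degrees are raised by $n^2(g-1)(1-1/m)$.

\begin{theorem}\label{main}
Let $n\geq2$ and $d$ be arbitrary. For $\alpha_i\in R(L_i)^{G_{L_i}}$, the
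Chen--Ruan product is as follows.
\begin{itemize}
\item[a)] If $L_1=\cO_X$, then
$\alpha_1\star\alpha_2=p_{L_2}^*\alpha_1\cdot\alpha_2$. If $L_2=\cO_X$, then
$\alpha_1\star\alpha_2=\alpha_1\cdot p_{L_1}^*\alpha_2$.
\item[b)] If $L_2=L_1^{-1}$ has order $m$, then
$$
\alpha_1\star\alpha_2\,=\,\frac1m\,p_{L_1*}(\alpha_1\alpha_2)\, .
$$
\item[c)] If $L_1\neq L_2$ both have order two, and $\sigma$ generates
$G_{L_3}$, then in the notation of Section \ref{klein},
$$
\alpha_1\star\alpha_2\,=\,\frac14\,(1+\sigma^*)\,
q_{3*}(q_1^*\alpha_1\cdot q_2^*\alpha_2)\, .
$$
\item[d)] In all other cases $\alpha_1\star\alpha_2=0$.
\end{itemize}
The tautological classes span a subring, on which these products are computed by
\eqref{res} and \eqref{push}.

If $\gcd(n,d)=1$, this subring is all of $H^*_{CR}(\M/\Gamma)$. Moreover,
$A^*(L_1)\star A^*(L_2)$ is then nonzero in the cases {\rm a)} and {\rm b)}, and
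it is nonzero in case {\rm c)} if and only if $4\mid n$ or $\mu(L_1,L_2)=1$.
\end{theorem}

\begin{proof}
Proposition \ref{rule} gives d), and shows that $c_{\rm top}({\mathcal F})=1$ in
the other cases. By Lemma \ref{sector}, we may compute
$e_{3*}(e_1^*\alpha_1\cdot e_2^*\alpha_2)$ on the fixed point sets in $\N$, and
then reduce modulo $H^1(\Pic^d(X))$. We keep the notation $e_i$ for the
inclusions among these sets. Let $\pi_i:\N_{L_i}\to\tS(L_i)$ be the covering of
Proposition \ref{fixed}, and represent $\alpha_i$ by $\pi_i^*\beta_i$ with
$\beta_i\in H^*(\tS(L_i))$. The product is then represented by
$\pi_3^*e_{3*}\beta$, where $\beta=e_1^*\beta_1\cdot e_2^*\beta_2$.

\emph{Case} a). Here $e_3$ is the identity, and the formula follows.

\emph{Case} b). Here $\pi_3$ is the identity and $p_{L_1}=e_3\circ\pi_1$. Since
$\pi_{1*}\pi_1^*\beta=m\beta$, we get
$p_{L_1*}(\pi_1^*\beta)=m\,e_{3*}\beta$.

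\emph{Case} c). By Proposition \ref{four}, the map $q:B\to\tS(H)$ is a covering
of degree four, and $e_i\circ q=\pi_i\circ q_i$. So
$4e_{3*}\beta=\pi_{3*}q_{3*}q^*\beta$, and $q^*\beta$ represents
$q_1^*\alpha_1\cdot q_2^*\alpha_2$. Now apply $\pi_3^*$ and use
$\pi_3^*\pi_{3*}=1+\sigma^*$.

The assertion on tautological classes follows from \eqref{res} and Corollary
\ref{gysin}. If $\gcd(n,d)=1$, then $\N_L=\N_{Y_L}(r,d)$ with $\gcd(r,d)=1$, so
every class is tautological. In the cases a), b), c), the product of the unit
classes is the class of ${\mathbf S}$ in the projective manifold $\cS(L_3)$. It
is nonzero exactly when ${\mathbf S}$ is nonempty. Propositions \ref{fixed} and
\ref{four} determine when this happens.
\end{proof}

When $L_1$ has order $n$, the product in case b) is $f_*(\alpha_1\alpha_2)$, and
it is given for all classes and all $d$ by Theorems \ref{disc} and \ref{vanish}.

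\begin{corollary}\label{prime}
Let $n$ be a prime dividing $d$. For $L\neq\cO_X$,
$$
H^j(\cS(L)/\Gamma)\,\cong\,\begin{cases}
(\bigwedge^jW_L)^{G_L}&\text{if }j<2(n-1)(g-1),\\
0&\text{otherwise,}
\end{cases}
$$
where $W_L=H^1(Y_L)/\gamma_L^*H^1(X)$. The sum of the twisted sectors is an
ideal of square zero in $H^*_{CR}(\M/\Gamma)$.
\end{corollary}

\begin{proof}
The space $\cS(L)/\Gamma$ is the quotient of $\N_L$ by $G_L\times\Pic^0(X)$.
Since $G_L$ has prime order, the complement of $\N_L$ in $\Pic^d(Y_L)$ consists
of the $G_L$--invariant line bundles. These descend to $X$, because $G_L$ is
cyclic and acts freely on $Y_L$. So they form the single $\Pic^0(X)$--orbit
$\gamma_L^*\Pic^{d/n}(X)$. Hence $\N_L/\Pic^0(X)$ is the complement of a point
in a complex torus of dimension $\delta=(n-1)(g-1)$, whose first cohomology is
isomorphic to $W_L$. This gives the cohomology groups.

Products in case b) vanish by Theorem \ref{vanish}. Case c) occurs only for
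$n=2$. Then ${\mathbf S}$ has dimension zero, so the product lies in
$H^{2\delta}(\cS(L_3)/\Gamma)=0$.
\end{proof}

We do not know whether Theorem \ref{vanish} holds for nontrivial $L$ of order
less than $n$.

\begin{remark}\label{corr}
Let $n=2$ and $d=1$. In \S~6.1 of the arXiv version of \cite{BP1}, the product
of two homogeneous classes in $A^*(L)$ is stated to be a multiple of a power of
$\kappa$. Theorem \ref{disc} shows that this needs to be modified. Indeed,
$1_L\star1_L=\Delta^{g-1}$ annihilates $H^3(\M)$, since $H^3(\M)$ restricts to
zero on $\cS(L)$. On the other hand, for $g\geq4$, multiplication by
$\kappa^{2g-2}$ is injective on $H^3(\M)\neq 0$ by the hard Lefschetz theorem.
\end{remark}

\begin{thebibliography}{AAAA}

\bibitem[AM]{AM} J. E. Andersen and G. Masbaum, Involutions on moduli spaces and
refinements of the Verlinde formula, Math. Ann. \textbf{314} (1999), 291--326.

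\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations over
Riemann surfaces, Phil. Trans. Roy. Soc. Lond. A \textbf{308} (1983), 523--615.

\bibitem[BG]{BG} G. Barajas and O. Garc\'{\i}a-Prada, A
Prym--Narasimhan--Ramanan construction of principal bundle fixed points,
arXiv:2211.12812.

\bibitem[Be]{Be} A. Beauville, Sur la cohomologie de certains espaces de modules
de fibr\'es vectoriels, in: \textit{Geometry and analysis} (Bombay, 1992),
pp. 37--40, Tata Inst. Fund. Res., Bombay, 1995.

\bibitem[BCD]{BCD} I. Biswas, S. Chakraborty and A. Dey, Chen--Ruan cohomology
and orbifold Euler characteristic of moduli spaces of parabolic bundles,
arXiv:2211.13660.

\bibitem[BDS]{BDS} I. Biswas, P. Das and A. Singh, Chen--Ruan cohomology and
moduli spaces of parabolic bundles over a Riemann surface, arXiv:2112.14393.

\bibitem[BP1]{BP1} I. Biswas and M. Poddar, Chen--Ruan cohomology of some moduli
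spaces, arXiv:0808.3235.

\bibitem[BP2]{BP2} I. Biswas and M. Poddar, Chen--Ruan cohomology of some moduli
spaces, II, arXiv:1009.4009.

\bibitem[BY]{BY} H. U. Boden and K. Yokogawa, Rationality of moduli spaces of
parabolic bundles, Jour. London Math. Soc. \textbf{59} (1999), 461--478.

\bibitem[CR]{CR} W. Chen and Y. Ruan, A new cohomology theory of orbifold, Comm.
Math. Phys. \textbf{248} (2004), 1--31.

\bibitem[DJT]{DJT} S. Das, Y. Jiang and H.-H. Tseng, The quantum cohomology of
moduli space of $\mathrm{PGL}_2$--bundles on curves, arXiv:2405.06562.

\bibitem[EK]{EK} R. Earl and F. Kirwan, The Pontryagin rings of moduli spaces of
arbitrary rank holomorphic bundles over a Riemann surface,
arXiv:alg-geom/9709012.

\bibitem[ES]{ES} G. Ellingsrud and S. A. Str\o mme, Towards the Chow ring of the
Hilbert scheme of ${\mathbb P}^2$, Jour. Reine Angew. Math. \textbf{441} (1993),
33--44.

\bibitem[FG]{FG} B. Fantechi and L. G\"ottsche, Orbifold cohomology for global
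quotients, Duke Math. Jour. \textbf{117} (2003), 197--227.

\bibitem[GW]{GW} E. A. Gamse and J. Weitsman, Geometry of the intersection ring
and vanishing relations in the cohomology of the moduli space of parabolic
bundles on a curve, arXiv:1502.00678.

\bibitem[Go]{Go} W. M. Goldman, The symplectic nature of fundamental groups of
surfaces, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem[HT]{HT} T. Hausel and M. Thaddeus, Mirror symmetry, Langlands duality,
and the Hitchin system, Invent. Math. \textbf{153} (2003), 197--229.

\bibitem[JK]{JK} L. C. Jeffrey and F. C. Kirwan, Intersection theory on moduli
spaces of holomorphic bundles of arbitrary rank on a Riemann surface, Ann. of
Math. \textbf{148} (1998), 109--196.

\bibitem[MS]{MS} V. B. Mehta and C. S. Seshadri, Moduli of vector bundles on
curves with parabolic structures, Math. Ann. \textbf{248} (1980), 205--239.

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, Generalised Prym varieties as
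fixed points, Jour. Indian Math. Soc. \textbf{39} (1975), 1--19.

\bibitem[NS]{NS} M. S. Narasimhan and C. S. Seshadri, Stable and unitary vector
bundles on a compact Riemann surface, Ann. of Math. \textbf{82} (1965),
540--567.

\bibitem[Th]{Th} M. Thaddeus, Conformal field theory and the cohomology of the
moduli space of stable bundles, Jour. Diff. Geom. \textbf{35} (1992), 131--149.

\bibitem[We]{We} J. Weitsman, Geometry of the intersection ring of the moduli
space of flat connections and the conjectures of Newstead and Witten, Topology
\textbf{37} (1998), 115--132.

\bibitem[Za]{Za} D. Zagier, Elementary aspects of the Verlinde formula and of
the Harder--Narasimhan--Atiyah--Bott formula, in: \textit{Proceedings of the
Hirzebruch 65 Conference on Algebraic Geometry}, pp. 445--462, Israel Math.
Conf. Proc. \textbf{9}, 1996.

\end{thebibliography}
\end{document}
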